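# One fixed medium generates all finite-dimensional dynamics and all cell patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vakulenko, Sudakow, Reinitz and Grigoriev proposed a three-field mechano-chemical medium that imitates any structurally stable dynamics and prints any finite row of cells, provided its coefficients are tuned to the task. We prove that no tuning is needed. With the equations, the domain and all coefficients fixed, the initial deformation alone makes the medium reproduce any finite-dimensional flow to any accuracy. The flow runs at its prescribed speed, its signal has prescribed amplitude, and the deformation occupies an arbitrarily small spot. One such deformation and one reading rule suffice to print every infinite string of cell types, at any prescribed cell size. The same holds for two-dimensional arrays.

*Introduction.* — How much can one medium do if only its initial state may be changed? Classical theories obtain biological patterns from an instability [1] or from a morphogen gradient [2]. Vakulenko, Sudakow, Reinitz and Grigoriev [3] proposed that a wave with chaotic internal dynamics assigns types to the cells it passes. In their model a chain of kinks approximates any finite-dimensional dynamics, and so prints any finite string of cell types. These ideas were developed further in [4,5].

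The medium of [3] is not fixed, however. The number of kinks grows with the dimension of the target and with the accuracy, so the kink width must shrink. The coupling constant and the wave speed must then shrink too, and the kinks move on a correspondingly slow time scale. Multidimensional patterns were left open.

We remove these restrictions for the same initial boundary value problem. Only boundedly many kinks of a given width fit in a period, so we use a different mechanism. A thin layer of deformation divides a small piece of the boundary into insulated compartments, whose interactions can be prescribed freely.

The realization of vector fields in parabolic equations was developed by Poláčik [6], who varies the nonlinearity. Vakulenko treated given nonlinearities by adjusting diffusion or viscosity coefficients together with spatial sources [7,8]. Chaotic motion of one Ginzburg–Landau front, suitably coupled to three further fields, is proved in [9]. Among results on a single system, Zelik [10] embeds finite-dimensional dynamics topologically in an attractor on an unbounded domain. Cotler and Rubinfien [11] design a many-component reaction law whose homogeneous states simulate a universal Turing machine. Here the three equations and the period are given in advance, and the realized dynamics is smooth, attracting and not slowed down.

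*The model and its properties.* — The system of [3] is

$$u_t=\tfrac{\epsilon^2}{2}\Delta u+u-u^3-\kappa u_x+\gamma v,\qquad v_t=\Delta v+zu_x,\qquad z_t+\kappa z_x=0. \tag{1}$$

The fields are $2\pi$-periodic in $x$, $0<y<1$, and $u_y=v=0$ at $y=0,1$. The deformation is $z=z_0(x-\kappa t,y)$.

We pass to the frame moving with speed $\kappa$, put $w=u-1$ and $d=\epsilon^2/2$, and write $v,z$ for $\gamma v,\gamma z_0$. Then

$$w_t=d\Delta w-2w+v+\mathcal N(w),\qquad v_t=\Delta v+\kappa v_x+zw_x, \tag{2}$$

where $\mathcal N(w)=-3w^2-w^3$. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\mathbb T\times(0,1)$. Each smooth $z_0$ defines a local semiflow $\Phi^t$ on $\mathbf H=H^1(\Omega)\times H^1_0(\Omega)$ [12].

*Boundary compartments and the mechanism of chaos onset.* — We outline the construction here. The proofs are in the Supplementary Material (SM).

A deformation concentrated near $y=0$ acts as a boundary condition $v=\beta(x)w_x$. At short wavelengths the trace $a=w|_{y=0}$ then obeys a diffusion equation with drift $\beta$. An oscillating drift reduces the effective diffusivity [13]. By superposing oscillations on many scales we build almost impermeable walls, and an energy estimate keeps the spectrum stable at each stage.

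With $N+1$ walls at distances of order $\delta$ we obtain $N$ compartments, each with an almost constant value $A_j$ of $a$. A second piece of deformation, at height of order $\delta$, couples them. As $\delta\to0$,

$$\dot A=MA+(\text{fixed quadratic and cubic terms}),$$

and every real matrix $M$ can occur. A suitable $M$ extracts any quadratic vector field from the fixed terms. Quadratic fields in turn encode all polynomial ones.

*Formation of cell patterns.* — As in [3], a cell measures weighted averages of $u$ when the wave reaches it, and then keeps its type. Let $\kappa>0$. In the laboratory frame, column $j\ge1$ is the set $|x-j\ell|<\ell/2$. It is divided into $n_r$ equal cells, one per row. The wave that starts at $x=0$ arrives at time $t_j=j\ell/\kappa$.

A *reading rule* for $K$ cell types consists of finitely many smooth weights supported in the cell and $K$ disjoint open sets. The cell takes type $k$ if its vector of weighted integrals of $u(\cdot,t_j)$ lies in the $k$-th set. All cells of a row use translates of one rule.

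*Main results.* — There is $\epsilon_0(\kappa)>0$, uniform for bounded $\kappa$, such that the following theorems hold. **Fix any $\kappa\in\mathbb R$, $\gamma>0$ and $0<\epsilon\le\epsilon_0(\kappa)$. These numbers are never changed again.**

Let $B$ be the closed unit ball of $\mathbb R^n$, with $n$ arbitrary. Let $Q$ be a $C^1$ vector field on $B$ that points strictly inward on $\partial B$, and let $\varphi_Q^t$ be its semiflow.

**Theorem 1 (any flow, at its own speed).** *Let $\Theta\in C(B)$ and $T,\eta>0$. There exist*

- *a function $z_0\in C_c^\infty(\Omega)$ and a disc $\mathcal D\subset\Omega$, with $\operatorname{supp}z_0$ and $\mathcal D$ within distance $\eta$ of the origin;*
- *a Banach space $\mathcal E$ with a linear semigroup $\mathcal T^t$ satisfying $\|\mathcal T^t\|\le e^{-5t/4}$;*
- *global coordinates $(q,\sigma)\in\mathbb R^n\times\mathcal E$ on $\mathbf H$, polynomial with polynomial inverse,*

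*such that on $\mathcal U=B\times\{\|\sigma\|\le1\}$:*

*(i) $\dot q=Q(q)+f(q,\sigma)$ with $\|f\|_{C^1}<\eta$;*

*(ii) for $0\le t\le T$, the map $\Phi^t$ is $\eta$-close in $C^1$ to $(\varphi_Q^t(q),\mathcal T^t\sigma)$;*

*(iii) the mean of $u$ over $\mathcal D$ differs from $\Theta(q)$ by less than $\eta$.*

For small $\eta$, (ii) gives $\Phi^T\mathcal U\subset\mathcal U$, so the description can be iterated for all time.

**Theorem 2 (universal dynamical approximation).** *Suppose also that $\sup_B|\nabla Q|<1$. Then $z_0$ can be chosen so that $\Phi^t$ has a forward invariant manifold $\{\sigma=\mathsf g(q),\ q\in B\}$ of class $C^{1+1/5}$ that attracts $\mathcal U$ exponentially. On it, $\dot q=Q(q)+\tilde Q(q)$ with $\|\tilde Q\|_{C^1}<\eta$.*

The bound on $\nabla Q$ is part of the definition of realization in [3], and every field satisfies it after a constant change of time. Thus the one medium contains all structurally stable dynamics up to orbital equivalence, including hyperbolic attractors of arbitrarily large dimension.

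**Theorem 3 (universal pattern generation).** *Let $\kappa>0$. Let the cell length $\ell$, the number of types $K$ and the number of rows $n_r$ be arbitrary. There are one deformation $z_0$, one reading rule per row, and one arc $\mathcal C$ of smooth initial data $(u_0,v_0)$ such that every array*

$$k_{ij}\in\{1,\dots,K\},\qquad 1\le i\le n_r,\quad j=1,2,\dots,$$

*is printed by the solution starting at some point of $\mathcal C$. For $n_r=1$ the rule is to round the mean of $u$ over a small disc to the nearest integer. That mean is within $1/4$ of $k_{1j}$.*

*Pattern generation.* — We apply Theorem 1 to a fast suspension of the cat map. Between two readings, any short unstable arc is stretched across the regions of all $K$ types. Each symbol therefore selects a subarc, and the whole pattern is encoded by one point of $\mathcal C$. This use of symbolic dynamics follows [3,14]. By continuity, any finite part of the pattern is printed from an open set of initial data.

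*Conclusions.* — A single medium (1) is a universal generator whose program lies entirely in its initial data. The result has limits. As in [3], $\epsilon$ is small, although it no longer depends on the task. The attraction is local. The deformation is large and finely structured, and we give no bound on it. For $n_r>1$ we do not estimate the measurement precision that the cells need.

# Supplementary Material

## I. Construction of waves with prescribed dynamics

### A. The linear problem

Write (2) as $U_t=\mathcal AU+\mathcal I\mathcal N(\mathcal OU)$, where $U=(w,v)$, $\mathcal IF=(F,0)$ and $\mathcal OU=w$. On $L^2\times L^2$ the operator $\mathcal A$ is a lower-order perturbation of a self-adjoint elliptic operator. It has compact resolvent and generates an analytic semigroup [12]. We study the transfer function

$$R_z(\lambda)=\mathcal O(\lambda-\mathcal A)^{-1}\mathcal I\quad\text{on}\quad\Sigma=\Big\{\operatorname{Re}\lambda\ge-\tfrac74-\tfrac{|\operatorname{Im}\lambda|}{2+2|\kappa|}\Big\}.$$

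Put $s=\lambda+2$. On $\Sigma$ we have $|s|\ge1/5$ and $|\arg s|\le2\pi/3$. For the Fourier mode $e^{ikx}$ let

$$\nu^2=k^2+s/d,\qquad\mu^2=k^2-i\kappa k+\lambda,\qquad\varrho^2=1+k^2+|s|,$$

with $\operatorname{Re}\nu,\operatorname{Re}\mu\ge0$. Let $y_<$ and $y_>$ be the smaller and larger of $y,y'$. The Green functions of the two equations, and the profile of $v$ with unit value at $y=0$, are

$$G_u=\frac{\cosh\nu y_<\cosh\nu(1-y_>)}{d\nu\sinh\nu},\quad G_v=\frac{\sinh\mu y_<\sinh\mu(1-y_>)}{\mu\sinh\mu},\quad e_\mu=\frac{\sinh\mu(1-y)}{\sinh\mu}.$$

On $\Sigma$,

$$\operatorname{Re}\mu^2+2+\tfrac12|\operatorname{Im}\mu^2|\ge k^2-\tfrac12|k|+\tfrac14 .$$

Hence $\mu^2$ avoids the poles $-\pi^2j^2$, $j\ge1$, and $\operatorname{Re}\mu\asymp|\mu|\asymp\varrho$ for large $\varrho$. Also $\operatorname{Re}\nu\ge|\nu|/2$ and $|\nu|^2\asymp k^2+|s|/d$. The formulas give

$$|G_v(y,y')|\le C\min(y,y',\varrho^{-1})e^{-c\varrho|y-y'|},\qquad|e_\mu(y)-e^{-\mu y}|\le Cye^{-c\varrho}. \tag{3}$$

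Here and in Lemma 1, $d\le1$ and constants depend only on a bound for $|\kappa|$.

**Lemma 1.** *For small $d$, all $\lambda\in\Sigma$ and all $k$, the number $(G_ue_\mu)(0)$ is nonzero. Its reciprocal is*

$$\Lambda=2dk^2-ib_0k+\tfrac32s+r,\qquad b_0=\kappa d/2,\qquad|r|\le\tfrac35|s| .$$

*As $|k|\to\infty$, $r\to r_\infty=d\lambda/2+d\kappa^2/8$, locally uniformly in $\lambda$.*

**Proof.** We have $\cosh\nu(1-y)/\sinh\nu=e^{-\nu y}+O(e^{-c|\nu|})$. By (3),

$$d\nu\,(G_ue_\mu)(0)=(\nu+\mu)^{-1}+O(|\nu|^{-2}e^{-c\varrho}).$$

Moreover $|\nu+\mu|\asymp|\nu|$ and $cd^{-1/2}\le|\nu|\le Cd^{-1/2}\varrho$. For small $d$ we can therefore invert and obtain $\Lambda=d\nu(\nu+\mu)+O(\sqrt d\,\varrho e^{-c\varrho})$. The identity $2\nu(\nu+\mu)=3\nu^2+\mu^2-(\nu-\mu)^2$ gives

$$r=\tfrac d2\lambda-\tfrac d2(\nu-\mu)^2+O(\sqrt d\,\varrho e^{-c\varrho}).$$

If $\operatorname{Re}\omega\ge0$, then $|\omega+|k||\ge\max(|k|,|\omega-|k||)$. Factoring $\nu^2-k^2$ and $\mu^2-k^2$, we find

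$$|\nu-|k||\le|s/d|^{1/2},\qquad|\mu-|k||\le|\kappa|+|\lambda|^{1/2}.$$

Thus $|r|\le(\frac12+C\sqrt d)|s|$. Finally, $(\nu-\mu)^2\to-\kappa^2/4$ as $|k|\to\infty$. ∎

Write $\frac32s+r_\infty=c_*(\lambda-\lambda_1)$, where

$$c_*=(3+d)/2,\qquad\lambda_1=-(3+d\kappa^2/8)/c_* .$$

We choose $\epsilon_0(\kappa)$ so that, for $\epsilon\le\epsilon_0$, Lemma 1 holds, $\lambda_1<-7/4$ and $26b_0^2/d\le1/5$. These are the only conditions on the coefficients. From now on constants may depend on $d$.

Consider the linear problem with $z=0$, force $F$ in the first equation, and boundary value $v|_{y=0}=v_b$. Its solution is $w=G_uF+(G_ue_\mu)v_b$. In terms of $a=w|_{y=0}$ this reads

$$\Lambda a-v_b=\Pi F,\qquad w=\mathcal Pa+G_0F, \tag{4}$$

where, mode by mode,

$$\Pi F=\Lambda\,(G_uF)(0),\qquad\mathcal P=\Lambda G_ue_\mu,\qquad G_0=G_u-(G_ue_\mu)\Pi .$$

In the supremum norm in $y$, $G_u$ and $G_0$ are $O(\varrho^{-2})$, while $\Pi$ and $\mathcal P$ are bounded. Put

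$$\Pi^\circ F=2|k|\int_0^1e^{-|k|y}F\,dy,\qquad\mathcal P^\circ=(1+|k|y)e^{-|k|y}.$$

As $|k|\to\infty$ we have $\nu/|k|\to1$ and $\mu/|k|\to1$. The explicit formulas then show that $\Pi-\Pi^\circ$ and $\mathcal P-\mathcal P^\circ$ tend to zero in norm, locally uniformly in $\lambda$.

### B. Function spaces and norms

Let $0<\delta\le1$ and $\xi_k=\delta(1+k^2)^{1/2}$. For functions with Fourier coefficients in $C[0,1]$, define spaces $\mathcal X_{\rm in}$ and $\mathcal X_{\rm out}$ by

$$\|F\|_{\rm in}^2=\delta^{-1}\sum_k(1+\xi_k^{1/12})^2\|F_k\|_\infty^2,\qquad\|w\|_{\rm out}^2=\delta^{-1}\sum_k(\xi_k^{1/4}+\xi_k^{5/12})^2\|w_k\|_\infty^2 .$$

Then $\mathcal X_{\rm in}\subset L^2(\Omega)$, and the trace inequality gives $H^1(\Omega)\subset\mathcal X_{\rm out}$. With constants independent of $\delta$,

$$\Big\|\prod_{i=1}^jw^{(i)}\Big\|_{\rm in}\le C\prod_{i=1}^j\|w^{(i)}\|_{\rm out}\quad(j=2,3),\qquad\delta^{-1/4}\sup_y\|w(\cdot,y)\|_{L^4}\le C\|w\|_{\rm out}. \tag{5}$$

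Indeed, let $g_i$ be the function on $\mathbb T$ with coefficients $(1+\xi_k^{1/12})\|w^{(i)}_k\|_\infty$. This weight is submultiplicative, so the product has norm at most $C\delta^{-1/2}\prod\|g_i\|_{L^{2j}}$. The embeddings $H^{1/4}(\mathbb T)\subset L^4$ and $H^{1/3}(\mathbb T)\subset L^6$ now give both parts of (5), because the powers of $\delta$ cancel.

We measure transfer functions by

$$\|R\|_*=\sup_{\lambda\in\Sigma}|s|^{1/4}\|R(\lambda)\|_{\mathcal X_{\rm in}\to\mathcal X_{\rm out}}.$$

### C. Insulated compartments

A *boundary medium* is a triple $(m,S,b)$. Here $m,b$ are smooth real functions on $\mathbb T$ with $|m-1|\le1/20$, and $S\ge dx/2$ is a finite measure, the resistance. For $f\in L^2(\mathbb T)$ we seek $a\in BV$ and $J\in H^1$ with

$$a'=JS,\qquad-2dJ'-bJ+m\,(\tfrac32s+r)a=mf. \tag{6}$$

The symbol $r$ acts as a Fourier multiplier. By Lemma 1, the condition $v_b=\beta a'$ in (4) corresponds to the medium $(1,dx,b_0+\beta)$.

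Multiply the second equation of (6) by $\bar a$ and integrate. For $p_1,p_2\ge0$ we have $|p_1+sp_2|\ge\frac12(p_1+|s|p_2)$. Also $\frac34\cdot\frac{19}{20}-\frac35\cdot\frac{21}{20}>\frac1{13}$. With $L^2(dx)$ norms, this yields

$$d\int|J|^2dS+\tfrac1{13}|s|\|a\|^2\le\|b\|_\infty\|J\|\|a\|+2\|f\|\|a\| . \tag{7}$$

Since $\|J\|^2\le2\int|J|^2dS$, it follows that

$$\int|J|^2dS+|s|\|a\|^2\le C|s|^{-1}\|f\|^2\qquad\text{if }|s|\ge26\|b\|_\infty^2/d. \tag{8}$$

For such $s$, the Lax–Milgram theorem solves (6) in the space $\{a:a'=JS,\ J\in L^2(S)\}$. This space embeds in $BV$, hence compactly in $L^2$. So for every $\lambda\in\Sigma$, uniqueness implies solvability.

Call the medium *regular* if (6) is uniquely solvable for all $\lambda\in\Sigma$. Its transfer function is then $F\mapsto\mathcal Pa+G_0F$, with $f=\Pi F$.

Fix $X_0<\dots<X_N$ and put $I_j=(X_{j-1},X_j)$. For small $\delta$, let $\chi_j$ be the indicator of $\delta I_j\subset\mathbb T$. Let $S_\delta$ be $dx$ plus an atom of mass $\delta^{-2}$ at each point $\delta X_j$. Define

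$$WA=\mathcal P^\circ\sum_jA_j\chi_j,\qquad(\Psi F)_j=\frac1{c_*\delta|I_j|}\int\chi_j\,\Pi^\circ F\,dx .$$

The Fourier coefficients satisfy $|\chi_{j,k}|\le C\delta/(1+\xi_k)$. Hence $W:\mathbb C^N\to\mathcal X_{\rm out}$ and $\Psi:\mathcal X_{\rm in}\to\mathbb C^N$ are bounded uniformly in $\delta$. By (5) at $y=0$, $W$ is uniformly bounded below. Moreover, if $t_k\to0$ as $|k|\to\infty$, then

$$\delta^{-1}\sum_k(1+\xi_k^{5/6})|t_k\chi_{j,k}|^2\to0\qquad(\delta\to0). \tag{9}$$

For $F=\sum A_j\chi_j(x)$, this gives $\Psi F=2A/c_*+o(1)|A|$. So $\Psi$ has a uniformly bounded right inverse.

**Lemma 2.** *The medium $(1,S_\delta,b_0)$ is regular. Its transfer function $R^\delta$ satisfies*

$$\big\|R^\delta-(\lambda-\lambda_1)^{-1}W\Psi\big\|_*\to0\qquad(\delta\to0).$$

**Proof.** By the choice of $\epsilon_0$, (8) holds on all of $\Sigma$, so the medium is regular. Let $\|F\|_{\rm in}\le1$. Then $\|f\|\le C\delta^{1/2}$, and (8) gives

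$$\|a\|\le C\delta^{1/2}|s|^{-1},\qquad\int|J|^2dS_\delta\le C\delta|s|^{-1}.$$

Let $A_j$ be the mean of $a$ over $\delta I_j$, so that $|A_j|\le C/|s|$. Put $a^\sharp=a-\sum A_j\chi_j$. This function has derivative $J$ away from the atoms and zero mean in each compartment. Therefore

$$\|a^\sharp\|_{BV}\le C(\|a\|+\|J\|)\le C\delta^{1/2}|s|^{-1/2}.$$

Its coefficients are bounded by $C\|a^\sharp\|_{BV}/(1+|k|)$, so $\|\mathcal Pa^\sharp\|_{\rm out}\le C\delta^{1/4}|s|^{-1/2}$. The same bound holds for $G_0F$. Thus

$$R^\delta F=\mathcal P\sum_jA_j\chi_j+O(\delta^{1/4}|s|^{-1/2}).$$

In particular $\|R^\delta\|\le C|s|^{-1/2}$, and it remains to treat bounded $\lambda$.

For bounded $\lambda$, (6) gives $\|J\|_\infty\le C\|J\|_{H^1}\le C\delta^{1/2}$. The atoms of $S_\delta$ give $|J(\delta X_j)|\le C\delta^{3/2}$. Average the second equation of (6) over $\delta I_j$. The terms containing $J$ are $O(\delta^{1/2})$. By Parseval's identity and (9), replacing $r$ by $r_\infty$ and $\Pi$ by $\Pi^\circ$ costs $o(1)$. Hence $(\lambda-\lambda_1)A=\Psi F+o(1)$, uniformly in $F$. By (9) again, $\mathcal P$ may be replaced by $\mathcal P^\circ$. ∎

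### D. Building the walls from a smooth deformation

Coefficients concentrated near a boundary are also used in [8]. The reduction of diffusivity in Step 2 is classical [13]. We iterate it while keeping control on all of $\Sigma$.

**Lemma 3.** *Fix $\delta$. Then $R^\delta$ is a $\|\cdot\|_*$-limit of transfer functions $R_z$ for which $\mathcal A$ has no spectrum in $\Sigma$. The functions $z\in C_c^\infty(\Omega)$ can be supported arbitrarily near the points $(\delta X_j,0)$.*

**Proof.** *Step 1: continuity.* Let $(1,S,b)$ be regular. Let $(m_n,S_n,b)$ be boundary media with $m_n\rightharpoonup1$ weakly-$*$ in $L^\infty$ and $S_n\rightharpoonup S$ as measures. We claim that they are regular for large $n$ and that their transfer functions converge in $\|\cdot\|_*$.

For large $|s|$, (8) gives $\|a\|_{BV}\le C|s|^{-1/2}\|f\|$ uniformly in $n$. Since $BV$ embeds compactly in $H^{5/12}$, the transfer functions are uniformly $O(|s|^{-1/2})$ there.

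Now let $\lambda_n\to\lambda$ and $f_n\to f$ in $L^2$, and let $(a_n,J_n)$ be solutions with $\|a_n\|$ bounded. By (7) and (6), $a_n$ is bounded in $BV$ and $J_n$ in $H^1$. Along a subsequence, $a_n$ converges in $H^{5/12}$ and $J_n$ converges uniformly. Each product in (6) then pairs a weakly convergent factor with a strongly convergent one. So the limit solves (6) for $(1,S,b)$.

Taking $\|a_n\|=1$ and $f_n\to0$ contradicts regularity. This proves unique solvability for large $n$, with uniform bounds on compact subsets of $\Sigma$. For $F$ in the unit ball of $\mathcal X_{\rm in}$, the functions $\Pi F$ are bounded in $H^{1/12}$, hence precompact in $L^2$. The same argument therefore gives locally uniform convergence in operator norm. The claim follows.

*Step 2: from resistance to drift.* By Step 1 we may replace $S_\delta$ by $(1+g^2)dx$, where $g$ is smooth and supported near the atoms. For a large integer $i_0$ there is a function $\alpha$ with

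$$|\alpha|\le\tfrac1{20},\qquad(1-\alpha^2)^{-i_0/2}=1+g^2 .$$

It can be taken to be $g$ times a smooth function of $g^2$, so it is smooth. Put $S^{(i)}=(1-\alpha^2)^{-i/2}dx$ and $m_n=1+\alpha(x)\cos nx$. Then $m_n\rightharpoonup1$ and $1/m_n\rightharpoonup(1-\alpha^2)^{-1/2}$.

By Step 1, a regular medium $(1,S^{(i)},b)$ with $i\ge1$ is approximated by the regular media $(m_n,S^{(i-1)}/m_n,b)$. The substitution $J=m_n\tilde J$ shows that these define the same problem for $a$ as

$$\big(1,\ S^{(i-1)},\ b+2d\,m_n'/m_n\big).$$

Fix a large $n$ and repeat. After $i_0$ steps we reach a regular medium $(1,dx,b_0+\beta)$ whose transfer function is as close to $R^\delta$ as we wish. The drift $\beta$ is smooth and supported in $\operatorname{supp}g$.

*Step 3: from drift to deformation.* Take $\phi\in C_c^\infty(0,1)$ with $\int Y\phi(Y)\,dY=1$. Put $\phi_h=h^{-2}\phi(y/h)$ and $z_h=\beta(x)\phi_h(y)$. The resolvent equation for $z_h$, and the problem for $(1,dx,b_0+\beta)$, take the form $w=G_uF+K_hw$, with

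$$K_hw=G_uG_v(z_hw_x),\qquad K_0w=(G_ue_\mu)\,\big(\beta w_x|_{y=0}\big).$$

By (3), the operators $G_v\phi_h$ are uniformly bounded on $C[0,1]$. Hence $\|K_h\|\le C|s|^{-1/2}$ on $\mathcal X_{\rm out}$, uniformly in $h\ge0$. The compact operator $G_u:\mathcal X_{\rm in}\to\mathcal X_{\rm out}$ obeys the same bound. This settles large $|s|$.

For bounded $\lambda$, the operators $K_h$ map the unit ball into one compact set. Indeed, they gain one derivative in $x$, and each Fourier coefficient of the image is bounded in $C^2[0,1]$. Since $\partial_{y'}G_v(y,0)=e_\mu(y)$, we have $G_v(\phi_h\psi)\to\psi(0)e_\mu$ boundedly and pointwise on $y>0$, for every continuous $\psi$. Thus $K_h\to K_0$ strongly, locally uniformly in $\lambda$.

By regularity, $I-K_0$ is injective. The subsequence argument of Step 1 now shows that $I-K_h$ is invertible for small $h$, and that $(I-K_h)^{-1}G_u$ converges in norm, locally uniformly in $\lambda$. Finally, an eigenvector of $\mathcal A$ with eigenvalue in $\Sigma$ would give a nonzero solution of $w=K_hw$. ∎

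### E. Control of the linear interaction

Put $(X,Y)=(x,y)/\delta$. All discs in these variables have their closure in $Y>0$.

**Lemma 4.** *For every real $N\times N$ matrix $M$ and every disc $\mathcal D_1$ there is a real $Z\in C_c^\infty(\mathcal D_1)$ with the following property. The operator*

$$\mathcal Z(\lambda)w=G_v\big(\delta^{-1}Z(x/\delta,y/\delta)\,w_x\big)$$

*is bounded from $\mathcal X_{\rm out}$ to $\mathcal X_{\rm in}$, uniformly in small $\delta$ and $\lambda\in\Sigma$. As $\delta\to0$, $\lambda_1+\Psi\mathcal ZW\to M$, locally uniformly in $\lambda$.*

**Proof.** The $k$-th coefficient of $\delta^{-1}Z(x/\delta,y/\delta)$ is $O((1+\xi_k)^{-3})$ and vanishes for $y>C\delta$. By (3), on functions with such support $G_v$ has norm at most $C\delta^2(1+\xi_k)^{-2}$. Therefore

$$\|(\mathcal Zw)_k\|_\infty\le C(1+\xi_k)^{-2}\sum_l\delta(1+\xi_{k-l})^{-3}\,\xi_l\|w_l\|_\infty .$$

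We have $\xi_l\le\xi_l^{1/4}(1+\xi_k)(1+\xi_{k-l})$ and $\sum_k\delta(1+\xi_k)^{-2}\le C$. Young's inequality gives the uniform bound.

To compute $\Psi\mathcal ZW$, move the symmetric kernel $G_v$ onto the kernel of $\Pi^\circ$. As $\delta\to0$ and $\delta k\to\xi\neq0$,

$$\delta^{-1}G_v\big(2|k|e^{-|k|\,\cdot}\big)(\delta Y)\to Ye^{-|\xi|Y}.$$

By (3), the left side is bounded by $CYe^{-c|\delta k|Y}$. The Fourier series involved are thus dominated Riemann sums on $\operatorname{supp}Z$, and

$$(\Psi\mathcal ZW)_{jl}\to\frac1{c_*|I_j|}\iint Z\,Y\,\omega_j\,E_l\,dX\,dY .$$

Here $\omega_j$ is the harmonic measure of $I_j$. The function $E_l$ is the $X$-derivative of the extension of $\mathbf 1_{I_l}$ by the multiplier $(1+|\xi|Y)e^{-|\xi|Y}$. Writing $X-X_j+iY=\rho_je^{i\vartheta_j}$, we have

$$\omega_j=\frac{\vartheta_j-\vartheta_{j-1}}\pi,\qquad E_l=\frac{2Y^3}\pi\big(\rho_{l-1}^{-4}-\rho_l^{-4}\big).$$

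It suffices to show that the $N^2$ products $\omega_jE_l$ are linearly independent on $\mathcal D_1$. Suppose $\sum_j\omega_jH_j=0$ there, with $H_j=\sum_lc_{jl}E_l$. Put $H_0=H_{N+1}=0$. Then

$$\sum_{j=0}^N\vartheta_j(H_j-H_{j+1})=0 .$$

Continue this real-analytic identity along a loop in the plane that encircles $(X_j,0)$ and no other singular point. The $H_i$ are rational and return to their values, while $\vartheta_j$ gains $2\pi$. So $H_j=H_{j+1}$ for every $j$, and all $H_j$ vanish. The singularities of the $E_l$ then force $c_{jl}=0$. ∎

### F. Control of the nonlinear terms

Obtaining arbitrary quadratic systems from a fixed nonlinearity and a free linear part is an idea of Vakulenko [7,8]. The next lemma gives the nondegeneracy needed here.

**Lemma 5.** *Let $P_2$ be a homogeneous quadratic vector field on $\mathbb R^p$, and let $l$ be a nonzero linear form. There are points $X_0<\dots<X_N$, a disc $\mathcal D_0$, and linear maps $\iota:\mathbb R^p\to\mathbb R^N$ and $\pi_0:\mathbb R^N\to\mathbb R^p$ with $\pi_0\iota=I$, such that as $\delta\to0$*

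$$\pi_0\Psi\mathcal N(W\iota\zeta)\to P_2(\zeta),\qquad\operatorname{mean}_{\delta\mathcal D_0}W\iota\zeta\to l(\zeta),$$

*coefficientwise as polynomials in $\zeta$.*

**Proof.** For $j=2,3$, let $B(a_1,\dots,a_j)$ be the multilinear Fourier multiplier on $\mathbb R$ with symbol

$$2|\xi|\int_0^\infty e^{-|\xi|Y}\prod_{i=1}^j(1+|\xi^{(i)}|Y)e^{-|\xi^{(i)}|Y}dY,\qquad\xi=\sum_i\xi^{(i)} .$$

For $\xi\ne0$ the symbol lies in $(0,2]$. As in (5), $B$ is continuous from $(H^{5/12})^j$ to $L^2$.

Let the $a_i$ be step functions with vectors of values $A^{(i)}$ on the intervals $I_1,\dots,I_N$. Then $c_*\Psi(\prod WA^{(i)})$ tends to the vector of means of $B(a_1,\dots,a_j)$ over these intervals. Indeed, its entries are Riemann sums dominated by the integrable function $C(1+|\xi|)^{-1}\prod(1+|\xi^{(i)}|)^{-1}$.

Given $a_1,\dots,a_p$ and a multi-index $\alpha$ with $|\alpha|=2$ or $3$, let $B_\alpha$ be $B$ with $a_i$ repeated $\alpha_i$ times. For $|\alpha|=1$, let $B_\alpha$ be the corresponding $a_i$. We claim that the $a_i$ can be chosen so that all $B_\alpha$ are linearly independent.

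Take $\hat a_i\ge0$ smooth, even, nonzero and supported within $1/10$ of $\pm7^i$. Then $\hat B_\alpha$ is supported within $3/10$ of the integers $\sum n_i7^i$ with $|n_i|\le\alpha_i$. By positivity it does not vanish identically near $\sum\alpha_i7^i$. Expansions in base 7 with digits in $[-3,3]$ are unique. So in a linear combination of the $B_\alpha$, a term with maximal $|\alpha|$ cannot be cancelled. This proves the claim.

Independence is an open condition, and compactly supported step functions are dense in $H^{5/12}$. We may therefore take the $a_i$ to be real step functions. Choose $\mathcal D_0$ on which the extension of $a_1$ by $(1+|\xi|Y)e^{-|\xi|Y}$ has nonzero mean. After an invertible linear recombination of the $a_i$, which preserves independence, the mean of the extension of $\sum\zeta_ia_i$ is $l(\zeta)$.

Choose the points $X_j$ to include all jumps of the $a_i$. Make the partition so long and fine that the vectors of means of the $B_\alpha$ are still independent. Let $\iota\zeta$ be the vector of values of $\sum\zeta_ia_i$. The columns of $\iota$ and the limiting quadratic and cubic coefficients of $\Psi\mathcal N(W\iota\zeta)$ are then jointly independent in $\mathbb R^N$. Prescribe $\pi_0$ on these vectors as required. The second limit in the lemma is again a limit of Riemann sums. ∎

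### G. Reduction to a prescribed quadratic system

Let $\hat P(\zeta)=L\zeta+P_2(\zeta)$, where $L$ has simple eigenvalues in the interior of $\Sigma$. Let $\Sigma'$ be $\Sigma$ with small disjoint discs around these eigenvalues removed. Apply Lemma 5, and for large $\Gamma$ set

$$M=\iota L\pi_0-\Gamma(I-\iota\pi_0),\qquad(\lambda-M)^{-1}=\iota(\lambda-L)^{-1}\pi_0+\frac{I-\iota\pi_0}{\lambda+\Gamma}.$$

On $\Sigma$ the last term is $O(\Gamma^{-3/4}|s|^{-1/4})$. Take $Z$ from Lemma 4, with $\overline{\mathcal D_1}\cap\overline{\mathcal D_0}=\emptyset$, and take $z_h$ from Lemma 3. Our deformation is

$$z=z_h+\delta^{-1}Z(x/\delta,y/\delta). \tag{10}$$

*The spectrum.* By Lemmas 2 and 3, $R_{z_h}=(\lambda-\lambda_1)^{-1}W\Psi+E$, with $\|E\|_*$ as small as we wish. Put

$$\tilde W=(I-E\mathcal Z)^{-1}W,\quad\tilde E=(I-E\mathcal Z)^{-1}E,\quad D(\lambda)=\lambda-\lambda_1-\Psi\mathcal Z\tilde W .$$

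The resolvent equation is $w=R_{z_h}(F+\mathcal Zw)$. Wherever the matrix $D$ is invertible,

$$(I-R_{z_h}\mathcal Z)^{-1}=(I+\tilde WD^{-1}\Psi\mathcal Z)(I-E\mathcal Z)^{-1},$$

$$R_z=\tilde WD^{-1}\Psi(I+\mathcal Z\tilde E)+\tilde E .$$

By Lemma 4, $D-\lambda$ is bounded on $\Sigma$, and $D\to\lambda-M$ locally uniformly as $\delta,\|E\|_*\to0$. By Rouché's theorem, $\det D$ has one simple zero in each removed disc and none in $\Sigma'$.

Given $\tau>0$, choose first $\Gamma$, then $\delta$, then $z_h$. We obtain

$$\|R_z(\lambda)-W\iota(\lambda-L)^{-1}\pi_0\Psi\|\le\tau|s|^{-1/4}\qquad(\lambda\in\Sigma'). \tag{11}$$

Below, $C$ and the $O$-constants do not depend on these three choices.

We must also exclude eigenvalues that $R_z$ does not see. Let $\mathcal A_h$ be the operator for $z_h$ alone. For any right side $(F_1,F_2)\in L^2\times L^2$, the resolvent of $\mathcal A$ is given by

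$$w=(I-R_{z_h}\mathcal Z)^{-1}\mathcal O(\lambda-\mathcal A_h)^{-1}(F_1,F_2),\qquad v=G_v(F_2+zw_x).$$

Its only singularities in $\Sigma$ come from $D^{-1}$, which has $p$ simple poles with residues of rank one. Hence the spectral projection $\mathsf P$ of $\mathcal A$ for $\Sigma$ has rank at most $p$. It is real, since $\Sigma$ is symmetric about the real axis.

*Coordinates.* Integrating (11) around the discs gives

$$\mathcal O\mathsf P\mathcal I=W\iota\pi_0\Psi+O(\tau),\qquad\mathcal{OA}\mathsf P\mathcal I=W\iota L\pi_0\Psi+O(\tau).$$

Let $\mathcal F$ be a uniformly bounded real right inverse of $\pi_0\Psi$, and put $\mathcal J=\mathsf P\mathcal{IF}$. Then $\mathcal{OJ}=W\iota+O(\tau)$ is uniformly bounded below. So $\mathcal J$ is an isomorphism from $\mathbb R^p$ onto the range of $\mathsf P$.

Write $U=\mathcal J\zeta+V$ with $\mathsf PV=0$, so that $w=\mathcal{OJ}\zeta+\mathcal OV$. System (2) becomes exactly

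$$\dot\zeta=L'\zeta+\pi'\mathcal N(w),\qquad\dot V=\mathcal AV+(I-\mathsf P)\mathcal I\mathcal N(w). \tag{12}$$

The identities $\mathcal{OJ}\pi'=\mathcal O\mathsf P\mathcal I$ and $\mathcal{OJ}L'=\mathcal{OA}\mathsf P\mathcal{IF}$ give $\pi'=\pi_0\Psi+O(\tau)$ and $L'=L+O(\tau)$.

*The remainder.* The operator $e^{t\mathcal A}(I-\mathsf P)$ is the contour integral of $(2\pi i)^{-1}e^{\lambda t}(\lambda-\mathcal A)^{-1}$ along $\partial\Sigma$. The rational term in (11) has no pole to the left of this contour, so it contributes nothing. Hence

$$\|\mathcal Oe^{t\mathcal A}(I-\mathsf P)\mathcal I\|_{\mathcal X_{\rm in}\to\mathcal X_{\rm out}}\le C\tau\,t^{-3/4}e^{-7t/4}.$$

On $\ker\mathsf P\subset\mathbf H$ we use the equivalent norm

$$|V|=\tau^{-1/2}\sup_{t\ge0}e^{5t/4}\big(\|\mathcal Oe^{t\mathcal A}V\|_{\rm out}+\tau'\|e^{t\mathcal A}V\|_{\mathbf H}\big).$$

For our fixed $z$, the norm of $e^{t\mathcal A}(I-\mathsf P)\mathcal I:\mathcal X_{\rm in}\to\mathbf H$ is at most $C_zt^{-1/2}e^{-7t/4}$. Taking $\tau'=\tau/C_z$, we get

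$$|e^{t\mathcal A}V|\le e^{-5t/4}|V|,\quad\|\mathcal OV\|_{\rm out}\le\tau^{1/2}|V|,\quad|e^{t\mathcal A}(I-\mathsf P)\mathcal IF|\le C\tau^{1/2}t^{-3/4}\|F\|_{\rm in}.$$

By (5) and Lemma 5, (12) therefore takes the form

$$\dot\zeta=\hat P(\zeta)+f_1(\zeta,V),\qquad V(t)=e^{t\mathcal A}V(0)+\int_0^tg_1\big(t-t';\zeta(t'),V(t')\big)dt'. \tag{13}$$

Here $f_1$ and $t^{3/4}g_1(t;\cdot)$ are polynomial maps of degree at most three. The norms of their coefficients tend to zero as $\tau,\delta\to0$, uniformly in $t>0$. By the second part of (5), the mean of $w$ over $\delta\mathcal D_0$ is $l(\zeta)+o(1)(|\zeta|+|V|)$.

### H. Proof of Theorem 1

Approximate $Q$ in $C^1(B)$ by an inward-pointing polynomial field $P=\sum P_\alpha q^\alpha$. Approximate $\Theta-1$ uniformly by a nonzero polynomial $\sum l_\alpha q^\alpha$. Let $n_0\ge2$ bound both degrees.

We use a stabilized form of the classical reduction to quadratic systems [15]. Introduce variables $\zeta_\alpha$ for $0\le|\alpha|\le n_0$. Let $\mathbf e_i$ be the unit multi-indices, and identify $\zeta_{\mathbf e_i}$ with $q_i$. Put $\bar P(\zeta)=\sum P_\alpha\zeta_\alpha$ and $l(\zeta)=\sum l_\alpha\zeta_\alpha$. For each $|\alpha|\ge2$, choose an index $j=j(\alpha)$ with $\alpha_j>0$. Define $\hat P$ by

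$$\dot\zeta_0=\tfrac54\zeta_0(1-\zeta_0),\qquad\dot q=\bar P(\zeta)+\Gamma_0(1-\zeta_0)q,$$

$$\dot\zeta_\alpha=\sum_i\alpha_i\zeta_{\alpha-\mathbf e_i}\bar P_i(\zeta)-\tfrac54\big(\zeta_\alpha-q_j\zeta_{\alpha-\mathbf e_j}\big).$$

This field is quadratic and vanishes at $0$. The eigenvalues of its linear part are $\pm5/4$ and those of $\nabla P(0)+\Gamma_0$. For large $\Gamma_0$ they lie in the interior of $\Sigma$.

The errors $e_\alpha=\zeta_\alpha-q^\alpha$ vanish for $|\alpha|=1$. The others satisfy $\dot e_0=-\frac54e_0-\frac54e_0^2$ and

$$\dot e_\alpha=-\tfrac54e_\alpha+\tfrac54q_je_{\alpha-\mathbf e_j}+\sum_i\alpha_ie_{\alpha-\mathbf e_i}\bar P_i+\Gamma_0|\alpha|q^\alpha e_0 .$$

Every term after the first contains an error of lower degree. Put $e_\alpha=\theta^{\,n_0+1-|\alpha|}\tilde e_\alpha$. Then

$$\dot q=P(q)+O(\theta),\qquad\dot{\tilde e}=-\tfrac54\tilde e+O(\theta),$$

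with polynomial remainders whose coefficients are $O(\theta)$.

Fix a small $\theta$. Next perturb the linear part of $\hat P$ slightly to make its eigenvalues simple. Then apply Section G with $\tau$ and $\delta$ small. Set

$$z_0=z/\gamma,\qquad\mathcal D=\delta\mathcal D_0,\qquad\sigma=(\tilde e,V),\qquad\mathcal T^t=(e^{-5t/4},e^{t\mathcal A}),$$

with $\|\sigma\|=\max(|\tilde e|,|V|)$. By (13),

$$\dot q=P(q)+f_2(q,\sigma),\qquad\sigma(t)=\mathcal T^t\sigma(0)+\int_0^tg_2\big(t-t';q(t'),\sigma(t')\big)dt'. \tag{14}$$

On $\{|q|\le2,\ \|\sigma\|\le2\}$, the maps $f_2$ and $t^{3/4}g_2(t;\cdot)$ are as small as we wish in $C^2$. This gives (i). The last statement of Section G gives (iii).

The flow of $P$ preserves $B$. Apply Gronwall's inequality with the integrable kernel $t^{-3/4}$ to (14) and to its first two variational equations. For $t\le T$, it shows that $\Phi^t$ is $C^1$-close on $\mathcal U$ to $(\varphi_P^t,\mathcal T^t)$ and has bounded second derivatives. The constants depend on $P$ and $T$, but not on the space $\mathcal E$. Since $\varphi_P^t$ is $C^1$-close to $\varphi_Q^t$, (ii) follows. ∎

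## II. Appendix

### A. Invariant manifolds: proof of Theorem 2

We may assume $|\nabla P|<1$ on a slightly larger ball than $B$. Compose $P$ with a smooth radial 1-Lipschitz map of $\mathbb R^n$ into that ball, equal to the identity near $B$ and with bounded derivatives. Cut off in $q$ the remainders that give $f_2$ and $g_2$.

For $1\le t\le2$, the resulting semiflow maps $\mathbb R^n\times\{\|\sigma\|\le1\}$ into itself and has bounded first and second derivatives. It is as $C^1$-close as we wish to a product $(\varphi^t,\mathcal T^t)$ with $\|(D\varphi^t)^{-1}\|\le e^t$.

We apply Hadamard's graph transform [16] to 1-Lipschitz maps $\mathsf g$ from $\mathbb R^n$ into the unit ball of $\mathcal E$. Let $o(1)$ denote quantities that vanish with the $C^1$ distance from the product. On each graph, the induced base map is invertible, and its inverse has Lipschitz constant at most $e^t+o(1)$. Consequently:

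- the image is a graph with Lipschitz constant at most $e^{-t/4}+o(1)$;
- vertical distances to a graph contract by the factor $e^{-5t/4}+o(1)$;
- the $1/5$-Hölder seminorm of the derivative obeys $[D\mathsf g_{\rm new}]\le(e^{-t/20}+o(1))[D\mathsf g]+C$, because $-\frac54+\frac65=-\frac1{20}$.

Each transform is thus a contraction in the supremum norm, and it preserves a closed set of $C^{1+1/5}$ maps. Its fixed graph is $C^{1+1/5}$ and attracts exponentially.

The transforms for $t\in[1,2]$ commute, so they share the fixed graph. For $t\in[0,1]$, the image of this graph at time $t$ equals its image at time $t+1$. Hence the graph is invariant for all $t\ge0$.

The field $P+f_2$ points inward at $|q|=1$, so orbits from $\mathcal U$ never reach the modified region. The reduced field is $P(q)+f_2(q,\mathsf g(q))$, which is $C^1$-close to $Q$. ∎

### B. Morphogenesis by waves: proof of Theorem 3

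*One row.* Put $T=\ell/\kappa$. Let $\mathcal M$ be the suspension manifold of the cat map. Give it the standard metric in which the flow stretches the unit strong unstable field $E^u$ at a constant rate and does not expand the invariant orthogonal complement.

Choose $K$ periodic orbits, and $\rho>0$ such that their $4\rho$-neighbourhoods are disjoint. Let $\Theta$ be continuous and equal to $k$ on the $3\rho$-neighbourhood of the $k$-th orbit. Each unstable half-line is dense in its torus fibre, and each fibre meets all $K$ orbits. By compactness there is $\ell_0\ge2\rho$ such that every unstable segment of length $\ell_0$ passes within $\rho$ of each orbit. Speed up the flow so that its time-$T$ map stretches $E^u$ by $2\ell_0/\rho$.

Embed $\mathcal M$ in the open unit ball of $\mathbb R^6$. On a tubular neighbourhood, lift the flow by a metric connection and add a radial contraction. Extend the resulting field to an inward-pointing field $Q$ on $B$. Extend $\Theta$ continuously, keeping it constant on the fibres of the tube.

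Let $\mathcal V$ be the product of a thin closed tube with $\{\|\sigma\|\le1\}$, and consider a narrow cone field around $E^u$ on $\mathcal V$. Choose the cone opening, then the tube radius, then $\eta<\min(1/4,\ell/2)$, each sufficiently small. Theorem 1 gives $z_0$ with two properties.

1. The map $\Phi^T$ sends $\mathcal V$ into itself, preserves the cones, and stretches cone vectors by at least $\ell_0/\rho$. Indeed, these statements hold strictly for the product map, and they persist by (ii).
2. Every cone curve of length $\ell_0$ in $\mathcal V$ contains, for each $k$, a closed subarc of length $\rho$ on which $\Theta=k$. Indeed, by Gronwall's inequality its projection to $\mathcal M$ follows an unstable segment to within $\rho/2$.

Let $\mathcal C$ be an unstable segment of length $\rho$ in $\mathcal M\times\{0\}$. It lies in the range of $\mathsf P$, so it consists of smooth functions. Given $k_1,k_2,\dots$, alternate properties 1 and 2. This produces nested nonempty compact arcs $\mathcal C\supset\mathcal C_1\supset\mathcal C_2\supset\cdots$ with $\Theta=k_j$ on $\Phi^{jT}\mathcal C_j$.

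Start from a point of their intersection. By (iii), the mean of $u(\cdot,t_j)$ over $\mathcal D$ is within $1/4$ of $k_j$ for every $j$. In the laboratory frame this disc is $\mathcal D+(j\ell,0)$, which lies in cell $j$.

*Several rows.* Apply the above with $K^{n_r}$ symbols, one for each possible column, and with $\eta<1/n_r$. By parabolic smoothing, $\Phi^{T/2}\mathcal V$ is precompact. So the closure $\mathcal K$ of $\Phi^T\mathcal V$ is compact and consists of states of solutions at time $T/2$. Let $\mathcal K_c$ be the set of states in $\mathcal K$ for which the mean of $u$ over $\mathcal D$ lies in $[c-\frac14,c+\frac14]$. These sets are compact and disjoint.

By (10), with $h$ small, $z_0$ vanishes on the connected open set

$$\Omega'=\{h<y<1\}\setminus\delta\overline{\mathcal D_1}.$$

This set contains $\mathcal D$. It also meets every cell $C_i$ of the column centred at $x=0$ in the moving frame.

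On $\Omega'$, (2) is a parabolic system with constant coefficients and polynomial nonlinearity. Smooth solutions of such systems are real-analytic in the space variables in the interior [17]. Hence two states of $\mathcal K$ whose $u$-components agree on $C_i$ have $u$-components that agree on $\mathcal D$. The restrictions $u|_{C_i}$ of the sets $\mathcal K_c$ are therefore disjoint compact subsets of $L^2(C_i)$.

Take an orthonormal basis of $L^2(C_i)$ made of smooth compactly supported functions. Expansions in this basis converge uniformly on compact sets, so finitely many coefficients already separate the sets $\mathcal K_c$. Use these basis functions as the weights of row $i$. Choose disjoint open neighbourhoods of the images of the $\mathcal K_c$, and assign to each the $i$-th entry of column $c$. With these rules, the solution that prints a sequence of column symbols prints the corresponding array. ∎
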